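\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\n}{\mathrm{n}}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\begin{center}
{\Large\textbf{Optimal control of two-dimensional stochastic second grade
fluids without smallness conditions}}
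\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the distributed control of a two-dimensional second grade fluid
with multiplicative noise and Navier-slip boundary conditions. For controls of
bounded energy, we obtain the adjoint state and the first order optimality
condition for every viscosity $\nu\ge0$ and every time horizon, provided that
the noise coefficient is $o(\|y\|^{1/2})$ at infinity. An inviscid example shows
that $O(\|y\|^{1/2})$ is not enough. For unconstrained controls with quadratic
cost, linear growth of the noise is allowed. We also prove that the infimum is
attained on an extension of the probability space, and that it need not be
attained in the Brownian filtration.
\end{abstract}

\section{Introduction}

Let $\cO\subset\R^2$ be a bounded domain with smooth boundary $\Gamma$. We seek
an adapted force $U$ that steers, at least cost, the velocity $Y$ of the fluid
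\begin{equation}\label{state}
d\sigma(Y)=\bigl(\nu\Delta Y-\curl\sigma(Y)\times Y-\nabla\pi+U\bigr)dt
+G(t,Y)\,dW_t,\qquad \operatorname{div}Y=0,\qquad Y(0)=Y_0 .
\end{equation}
Here $\sigma(Y)=Y-\alpha\Delta Y$, $\alpha>0$ and $\nu\ge0$. Writing $\n,\tau$
for the unit normal and tangent, and $DY$ for the symmetric gradient, we impose
\begin{equation}\label{slip}
Y\cdot\n=0,\qquad(\n\cdot DY)\cdot\tau=0\qquad\text{on }\Gamma .
\end{equation}

The stochastic equation was solved in \cite{RS} with the no-slip condition and
in \cite{CC17} with \eqref{slip}. Deterministic controls were studied in
\cite{AC}, and feedback controls in \cite{CP}. Our starting point is the work of
Chemetov and Cipriano \cite{CC}. Their Theorem 8.1 asserts the existence of an
optimal control and a first order condition. It requires $G$ to be bounded, and
it also requires small noise, a short time interval, or a large viscosity in a
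domain that is not axisymmetric.

Later results for multiplicative noise stop the cost when a norm of the
solution becomes large. See Tahraoui and Cipriano \cite{TC}, whose third grade
model contains \eqref{state}, and Benner and Trautwein \cite{BT} for the
Navier--Stokes equations. Kinra and Cipriano \cite{KC} control third grade
fluids globally in time, by a pathwise transformation for additive noise. We
know of no optimality condition for \eqref{state} with multiplicative noise that
avoids both smallness and stopping.

We prove the following.
\begin{itemize}
\item For the admissible controls of \cite{CC}, the optimality condition holds
for all $\cO$, $\nu$, $T$ and all noise intensities. Boundedness of $G$ is
replaced by $\|G(t,y)\|_V^2=o(\|y\|_V)$ (Theorem \ref{main}).
\item In that theorem $o$ cannot be replaced by $O$: for $\nu=0$, the adjoint
equation of an optimal pair may then have no square integrable solution
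(Theorem \ref{sharp}).
\item For unconstrained controls with quadratic cost, the optimality system
holds for every differentiable Lipschitz $G$, including linear multiplicative
noise (Theorem \ref{free}).
\item The infimum is attained on an extension of the stochastic basis (Theorem
\ref{main}). It need not be attained in the Brownian filtration (Theorem
\ref{noex}), so the existence assertion of \cite{CC} has to be amended.
\end{itemize}

Two mechanisms give the optimality conditions. First, perturbations grow at a
rate that is linear in $\|Y\|_{H^3}$. We therefore apply the exponential
martingale method of \cite[Section 7.2]{CC} to this norm instead of its square,
and obtain exponential moments of every order. Subquadratic rates are exploited
in a similar way in \cite{HM}. Second, when these moments are infinite, we add
to the variation of the control a feedback that cancels the growth. Such
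feedbacks are familiar from asymptotic coupling \cite{GMR}. At an optimal
control, the feedback drops out of the adjoint equation.

Sections \ref{s2} and \ref{s3} contain the hypotheses and the basic estimates.
The state equation is treated in Section \ref{s4}, and its linearization in
Section \ref{s5}. We differentiate the state and the cost in Section \ref{s6},
and solve the adjoint equation in Section \ref{s7}. The main theorems are in
Section \ref{s8}, and the counterexamples in Section \ref{s9}.

\section{Functional setting and statement of the problem}\label{s2}

Let $H$ be the space of divergence free $L^2$ fields tangent to $\Gamma$, let
$\mathbb P$ be the orthogonal projection onto $H$, and let $V=H\cap H^1$. The
operator $A=\mathbb P\sigma$ is defined on the fields of $V\cap H^2$ that
satisfy \eqref{slip}. It is self-adjoint, its inverse is compact, and
\begin{equation}\label{green}
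(Au,v)=(u,v)+2\alpha(Du,Dv),\qquad v\in V .
\end{equation}
Let $X_s$, $s\in\R$, be the associated Hilbert scale, with product
$(u,v)_s=(A^{s/2}u,A^{s/2}v)$ and norm $|\cdot|_s$. The $L^2$ product
$(\cdot,\cdot)$ also denotes the duality between $X_{-s}$ and $X_s$. We write
$P_n$ for the projection onto the first $n$ eigenfunctions of $A$.

The operator $A^{-1}$ maps $H\cap H^k$ boundedly into $H^{k+2}$
\cite[Theorem 3]{BR}. Hence $X_0,X_1,X_2,X_3$ are the spaces
$H,V,W,\widetilde W$ of \cite{CC}, and their norms are equivalent to those of
$L^2,H^1,H^2,H^3$. We put $\nabla^\perp\psi=(\partial_2\psi,-\partial_1\psi)$,
so that $\curl\nabla^\perp=-\Delta$ and $(\nabla^\perp\psi,v)=(\psi,\curl v)$
for $\psi\in H^1_0$.

The basis $(\Omega,\cF_T,(\cF_t),P)$ satisfies the usual conditions and carries
an $m$-dimensional Wiener process $W$. The filtration may be larger than that
of $W$. We fix $Y_0\in L^\infty(\Omega,\cF_0;X_3)$. The spaces $\cS^r(X)$ and
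$\cH^r(X)$ consist of the progressive $X$-valued processes for which,
respectively, $\sup_t|\cdot|_X$ and $(\int_0^T|\cdot|_X^2dt)^{1/2}$ belong to
$L^r(\Omega)$. Their intersections over $r<\infty$ are $\cS^*(X)$ and
$\cH^*(X)$. Sums over the components of $W$ are implicit.

Among the following conditions on the Borel map $G:[0,T]\times V\to V^m$, the
first is always assumed. The others are assumed only where stated.
\begin{itemize}
\item[G1)] $|G(t,0)|_1\le K$, and $G(t,\cdot)$ is $K$-Lipschitz and G\^ateaux
differentiable, with derivative $G'(t,y)$.
\item[G2)] $\sup_t|G(t,y)|_1^2=o(|y|_1)$ as $|y|_1\to\infty$.
\item[G3)] $|G'(t,y)z|_{-2}\le K|z|_0$.
\end{itemize}

The cost and the set of admissible controls are
\[
J(U)=\E\int_0^TL(t,U,Y)\,dt+\E\,h(Y(T)),\qquad
\cU_M=\Bigl\{U\in\cH^2(X_1):\int_0^T|U|_1^2\,dt\le M\text{ a.s.}\Bigr\}.
\]
The functions $L$ and $h$ may be random, with $L$ progressive. We always
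assume the following.
\begin{itemize}
\item[H)] $L(t,\cdot,\cdot)$ is G\^ateaux differentiable on $X_1\times X_3$,
and $h$ on $X_3$. Their derivatives are $(v,z)\mapsto(L_u,v)+(L_y,z)$ and
$z\mapsto(h_y,z)$, where, for some $k\ge1$, $\theta\in\cH^4(\R)$ and
$\theta_T\in L^4(\Omega)$,
\[
|L|^{1/2}+|L_u|_{-1}+|L_y|_{-1}\le\theta(t)+C|u|_1+C|y|_3^k,\qquad
|h|^{1/2}+|h_y|_{-1}\le\theta_T+C|y|_3^k .
\]
\end{itemize}
This covers quadratic tracking costs in $L^2$ and in $H^1$. The mean value
theorem gives
\begin{equation}\label{lip}
|L(t,u,y)-L(t,u',y')|\le C\bigl(\theta+|u|_1+|u'|_1+|y|_3^k+|y'|_3^k\bigr)
\bigl(|u-u'|_1+|y-y'|_1\bigr),
\end{equation}
and a similar bound for $h$.

\section{Preliminary estimates}\label{s3}

Set $B(u,v)=\mathbb P(\curl Au\times v)$ and
$[u,v]=u\cdot\nabla v-v\cdot\nabla u$. Integration by parts gives
\begin{equation}\label{B}
(B(u,v),\phi)=(Au,[\phi,v]),\qquad\phi\in V .
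\end{equation}
From this and the Sobolev embeddings we get
\begin{equation}\label{Bb}
(B(u,v),v)=0,\qquad|B(u,v)|_0\le C|u|_3|v|_2,\qquad
|B(u,v)|_{-1}\le C|u|_2|v|_2 .
\end{equation}
The drift of \eqref{state} and its derivative are
\begin{align*}
F(y)&=-\tfrac\nu\alpha(y-A^{-1}y)-A^{-1}B(y,y),\\
F'(y)z&=-\tfrac\nu\alpha(z-A^{-1}z)-A^{-1}\bigl(B(z,y)+B(y,z)\bigr).
\end{align*}
Thus $F(y+z)-F(y)=F'(y)z-A^{-1}B(z,z)$, and
\begin{equation}\label{loss}
|F'(y)z|_j\le C(1+|y|_3)|z|_{j+1},\qquad j=1,2 .
\end{equation}

The next lemma collects estimates of the kind used in \cite{AC,CC}. Our proof
uses the invariance of \eqref{slip} under Lie brackets, which is known from the
geometric theory of the averaged Euler equations \cite{MRS}.

\begin{lemma}\label{coer}
There is $c_0=c_0(\cO,\alpha)$ such that, for $y,z\in X_3$,
\begin{align}
(F'(y)z,z)_j&\le c_0|y|_3|z|_j^2,\qquad j=0,1,2,\label{c1}\\
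|(B(z,z),Az)|&\le C|z|_1^{1/4}|z|_3^{3/4}|z|_2^2 .\label{c2}
\end{align}
For $j=1$, \eqref{c1} also holds for $z\in X_2$.
\end{lemma}

\begin{proof}
By density we take $y,z$ smooth. The viscous term is nonpositive, as $A\ge I$.

\textit{1st step: brackets.} For a symmetric tensor $S$, let
\[
(\mathcal L_uS)(a,b)=(u\cdot\nabla S)(a,b)+S(a\cdot\nabla u,b)+S(a,b\cdot\nabla u)
\]
be its Lie derivative. Since $2Dv$ is the Lie derivative of the metric,
\begin{equation}\label{lie}
D[u,v]=\mathcal L_uDv-\mathcal L_vDu .
\end{equation}
Let $u,v\in X_3$ be smooth. Their bracket is divergence free and tangent to
$\Gamma$. On $\Gamma$, write $u=u_\tau\tau$, $\partial_\tau\n=k\tau$, $S=Dv$,
$S_1=S(\n,\n)$ and $S_2=S(\tau,\tau)$. Differentiating $u\cdot\n=0$ and
$S(\n,\tau)=0$ along $\Gamma$, and using \eqref{slip} for $u$, we find
\[
(\n\cdot\nabla u)\cdot\tau=-(\tau\cdot\nabla u)\cdot\n=ku_\tau,\qquad
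(u\cdot\nabla S)(\n,\tau)=ku_\tau(S_1-S_2).
\]
Hence $(\mathcal L_uS)(\n,\tau)=ku_\tau(S_1-S_2+S_2-S_1)=0$. By \eqref{lie},
$[u,v]\in X_2$.

\textit{2nd step: $j=2$.} By \eqref{B}, $(B(z,y),Az)=(Az,Az\cdot\nabla y)$,
which is bounded by $\|\nabla y\|_\infty|z|_2^2$. The term $(B(y,z),Az)$ is
covered by \eqref{Bb}. Taking $y=z$ and using $H^{5/2}\subset W^{1,\infty}$, we
also obtain \eqref{c2}.

\textit{3rd step: $j=1$.} We have $(B(y,z),z)=0$, while \eqref{green} gives
\[
(B(z,y),z)=(z,[z,y])+2\alpha(Dz,D[z,y]).
\]
By \eqref{lie}, $D[z,y]=-y\cdot\nabla Dz+O(|z||\nabla^2y|+|\nabla z||\nabla y|)$.
The first term is orthogonal to $Dz$. The remainder is bounded in $L^2$ by
$C|y|_3|z|_1$, and so is $[z,y]$.

\textit{4th step: $j=0$.} Put $\phi=A^{-1}z$. Then
$|(B(y,z),\phi)|\le C|y|_3|z|_0\|\phi\|_\infty\le C|y|_3|z|_0^2$. By the first
step, $(B(z,y),\phi)=(z,\sigma([\phi,y]))$. The Leibniz rule gives
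\[
\sigma([\phi,y])=-y\cdot\nabla\sigma(\phi)+R,\qquad
\|R\|_{L^2}\le C|y|_3|\phi|_2 .
\]
Finally, $(z,y\cdot\nabla z)=0$, and $\|\sigma(\phi)-A\phi\|_{H^1}\le C|\phi|_2$
by \cite[Lemma 5]{BI} (see also \cite[Lemma 3.2]{CC}). Since $|\phi|_2=|z|_0$,
this proves \eqref{c1}.
\end{proof}

\begin{lemma}\label{gron}
Let $dX=a\,dt+b\,dW$ in a separable Hilbert space. Suppose that
\[
(a,X)\le(\lambda+K)|X|^2+f|X|,\qquad|b|\le K|X|+f,
\]
where $\lambda,f\ge0$ are progressive and $\Lambda_t=\int_0^t\lambda\,ds$ is
finite. Then, for $r\ge2$,
\[
\|e^{-\Lambda}X\|_{\cS^r}\le C(r,K,T)\bigl(\|X(0)\|_{L^r}+\|f\|_{\cH^r}\bigr).
\]
In particular, if $X(0)=0$, then
$\|X\|_{\cS^r}\le C\|e^{\Lambda_T}\|_{L^{2r}}\|f\|_{\cH^{2r}}$.
\end{lemma}

\begin{proof}
The process $\widetilde X=e^{-\Lambda}X$ satisfies the same hypotheses with
$\lambda=0$. Hence $d|\widetilde X|^2\le C(|\widetilde X|^2+f^2)dt+d\cM$, with
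$d\langle\cM\rangle\le C|\widetilde X|^2(|\widetilde X|^2+f^2)dt$. After
localization, take the power $r/2$ and apply the Burkholder--Davis--Gundy, Young
and Gronwall inequalities. The last assertion follows from H\"older's
inequality.
\end{proof}

\section{The state equation}\label{s4}

We need the well-posedness result of \cite{CC17} with $\nu=0$ allowed and with
a random damping, so we include a proof. System \eqref{state}--\eqref{slip} is
the case $\kappa=0$ of
\begin{equation}\label{damp}
dY=\bigl(F(Y)-\kappa Y+A^{-1}U\bigr)dt+A^{-1}G(t,Y)\,dW,\qquad Y(0)=Y_0 .
\end{equation}

\begin{proposition}\label{wp}
Let $U\in\cH^*(X_1)$ and $0\le\kappa\in\cS^*(\R)$. Then \eqref{damp} has a
unique solution $Y\in\cS^*(X_3)$ with continuous paths in $X_2$, and
\[
\|Y\|_{\cS^r(X_3)}\le C_r\bigl(1+\|U\|_{\cH^r(X_1)}\bigr),\qquad r\ge2 .
\]
\end{proposition}

\begin{proof}
The product $\langle u,v\rangle=(\curl Au,\curl Av)+(u,v)_1$ defines an
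equivalent norm on $X_3$. For smooth $y\in X_3$ we have
$\curl B(y,y)=y\cdot\nabla\curl Ay$. Therefore
\begin{equation}\label{ens}
\langle A^{-1}B(y,y),y\rangle=0,\qquad\langle F(y),y\rangle\le C\langle y,y\rangle .
\end{equation}
Following \cite{CO}, we use the basis defined by
$\langle w_i,v\rangle=l_i(w_i,v)_1$ for $v\in X_3$. Testing with
$Av=\nabla^\perp(-\Delta_D)^{-1}f$, where $f\in L^2$ and $\Delta_D$ is the
Dirichlet Laplacian, gives $\curl Aw_i=(l_i-1)(-\Delta_D)^{-1}\curl w_i$. So
the $w_i$ are smooth. The projection $\Pi_n$ onto $w_1,\dots,w_n$ is orthogonal
for both products. By compactness,
$\epsilon_n=\|I-\Pi_n\|_{X_2\to X_1}\to0$.

By \eqref{ens} and Lemma \ref{gron}, the Galerkin solutions $Y_n$ are global and
satisfy the stated bound. They solve \eqref{damp} up to errors, in the initial
value and in both coefficients, whose $X_1$ norms are at most
$C\epsilon_n(1+|Y_n|_3^2+|U|_0)$. Moreover, \eqref{Bb} and \eqref{c1} give
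\begin{equation}\label{mono}
(F(y+z)-F(y),z)_1\le c_0|y|_3|z|_1^2 .
\end{equation}
Apply Lemma \ref{gron} to $Y_{n'}-Y_n$ with $\lambda=c_0|Y_n|_3$. Since
$\Lambda_T$ is bounded in probability uniformly in $n$, the sequence is Cauchy
in probability in $C([0,T];X_1)$. By interpolation it converges in every
$\cS^r(X_2)$. The limit satisfies the bound by Fatou's lemma, and solves
\eqref{damp} by \eqref{Bb}. Uniqueness follows from \eqref{mono} and Lemma
\ref{gron}.
\end{proof}

\begin{proposition}\label{expo}
Assume G2) and $\kappa=0$. Then, for every $c>0$,
\[
\sup_{U\in\cU_M}\E\exp\Bigl(c\sup_{t\le T}|Y(t)|_3\Bigr)<\infty .
\]
Moreover, $J$ is bounded and continuous on $\cU_M$ for the norm of $\cH^2(X_1)$.
\end{proposition}

\begin{proof}
Put $\rho=(1+\langle Y_n,Y_n\rangle)^{1/2}$ and $\rho^*=\sup_t\rho$. By
It\^o's formula and \eqref{ens},
\[
d\rho\le(a\rho+C|U|_1)\,dt+b\,dW,
\]
where $a\ge0$ is a constant and $|b|\le C|G(t,Y_n)|_1$. By G2),
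$|b|^2\le\eta\rho+C_\eta$ for every $\eta>0$.

Fix $l>0$, and set
\[
\cM_t=\int_0^te^{-as}b\,dW,\qquad S=\sup_t\bigl(\cM_t-l\langle\cM\rangle_t\bigr).
\]
The process $\exp(2l\cM-2l^2\langle\cM\rangle)$ is a supermartingale. Hence
$P(S\ge x)\le e^{-2lx}$ and $\E e^{lS}\le2$. On the other hand,
\[
\rho^*\le e^{aT}\bigl(C+S+lT(\eta\rho^*+C_\eta)\bigr).
\]
The choice $\eta=e^{-aT}/(2lT)$ gives $\rho^*\le2e^{aT}S+C_l$, where $C_l$ is
deterministic and independent of $n$ and $U$. As $l$ is arbitrary, Fatou's
lemma proves the first assertion.

On $\cU_M$, convergence in $\cH^2(X_1)$ implies convergence in every
$\cH^r(X_1)$. The states then converge in every $\cS^r(X_1)$, by \eqref{mono},
Lemma \ref{gron} and the first assertion. Continuity of $J$ follows from
\eqref{lip}, and boundedness from H).
\end{proof}

\section{The stochastic linearized equation}\label{s5}

In Sections \ref{s5}--\ref{s7} we fix a control $U$, its state $Y$ and a gain
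$\kappa$, in one of two situations.
\begin{itemize}
\item[(I)] G2) holds, $U\in\cU_M$ and $\kappa=0$.
\item[(II)] $U\in\cH^*(X_1)$ and $\kappa=c_0|Y|_3$.
\end{itemize}
Put
\[
\cA=F'(Y)-\kappa I,\qquad\cC=A^{-1}G'(t,Y),\qquad
\lambda=c_0|Y|_3-\kappa\ge0,\qquad\Lambda_t=\int_0^t\lambda\,ds .
\]
In both situations, Lemma \ref{coer} and Proposition \ref{expo} give
\begin{equation}\label{key}
(\cA z,z)_j\le\lambda|z|_j^2\quad(j=0,1,2),\qquad
\E e^{r\Lambda_T}<\infty\quad(r<\infty).
\end{equation}
For $\Psi\in\cH^*(X_1)$, consider
\begin{equation}\label{lin}
dZ=(\cA Z+A^{-1}\Psi)\,dt+\cC Z\,dW,\qquad Z(0)=0 .
\end{equation}
Let $\chi_n$ be the indicator of $\{|Y(t)|_3\le n\}$. The operators
$\cA_n=\chi_nP_n\cA P_n$ and $\cC_n=P_n\cC P_n$ are bounded uniformly in
$(\omega,t)$. We denote by $Z_n$ the solution of \eqref{lin} with
$\cA_n,\cC_n,P_n\Psi$ in place of $\cA,\cC,\Psi$.

\begin{proposition}\label{linear}
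Equation \eqref{lin} has a unique solution $Z\in\cS^*(X_2)$ with continuous
paths in $X_1$. Moreover, $Z_n\rightharpoonup Z$ in $\cH^2(X_2)$ and
$Z_n(T)\rightharpoonup Z(T)$ in $L^2(\Omega;X_2)$.
\end{proposition}

\begin{proof}
We have $|\cC z|_3\le K|z|_1$. By \eqref{key} and Lemma \ref{gron}, $Z_n$ is
bounded in every $\cS^r(X_2)$. Take a subsequence that converges weakly in every
$L^r(\Omega\times(0,T);X_2)$, $2\le r<\infty$, and test the equation with an
eigenfunction of $A$. By \eqref{loss}, the factor $\chi_n$ may be dropped in
the limit. Both integrals are then bounded linear maps from
$L^4(\Omega\times(0,T);X_2)$ to $L^2(\Omega)$, so we can pass to the limit at
each time, including $T$.

The right side of \eqref{lin} defines a version of the limit that is continuous
in $X_1$. It inherits the bounds by convexity and lower semicontinuity. Lemma
\ref{gron} in $X_1$ gives uniqueness, and hence convergence of the whole
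sequence.
\end{proof}

\section{Differentiability of the state and of the cost}\label{s6}

Let $\Psi\in\cH^*(X_1)$ and $0<\varepsilon<1$. Let $Y_\varepsilon$ solve
\eqref{damp} with the force $U+\varepsilon\Psi+\kappa AY$. Then $Y_\varepsilon$
is the state of the original system for the control
\[
U_\varepsilon=U+\varepsilon\Psi-\kappa A\delta_\varepsilon\in\cH^*(X_1),
\qquad\delta_\varepsilon=Y_\varepsilon-Y .
\]
In situation (I) this is the usual variation. In situation (II) it contains a
feedback.

\begin{proposition}\label{diff}
For every $r\ge2$, the quotients $\delta_\varepsilon/\varepsilon$ are bounded
in $\cS^r(X_2)$ and converge to $Z$ in $\cS^r(X_1)$ as $\varepsilon\to0$.
\end{proposition}

\begin{proof}
By Proposition \ref{wp}, $\delta=\delta_\varepsilon$ is bounded in every
$\cS^r(X_3)$. It satisfies, in $X_2$,
\[
d\delta=\bigl(\cA\delta-A^{-1}B(\delta,\delta)+\varepsilon A^{-1}\Psi\bigr)dt
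+A^{-1}\bigl(G(t,Y+\delta)-G(t,Y)\bigr)dW .
\]
We apply Lemma \ref{gron} and \eqref{key} three times.

\textit{1st step: bound in $X_1$.} Since $(B(\delta,\delta),\delta)=0$, we get
$\|\delta\|_{\cS^r(X_1)}\le C_r\varepsilon$.

\textit{2nd step: bound in $X_2$.} By \eqref{c2}, we may take
$f=\varepsilon|\Psi|_0+C|\delta|_1^{1/4}|\delta|_3^{3/4}|\delta|_2$. The first
step and H\"older's inequality give
\[
\|\delta\|_{\cS^r(X_2)}\le C_r\varepsilon
+C_r\varepsilon^{1/4}\|\delta\|_{\cS^{4r}(X_2)} .
\]
Four iterations yield $\|\delta\|_{\cS^r(X_2)}\le C_r\varepsilon$.

\textit{3rd step: convergence.} The drift of $R=\delta/\varepsilon-Z$ is
$\cA R-\varepsilon^{-1}A^{-1}B(\delta,\delta)$. We apply the lemma in $X_1$ with
\[
f=C\varepsilon^{-1}|\delta|_2^2+
\bigl|\varepsilon^{-1}\bigl(G(t,Y+\varepsilon Z)-G(t,Y)\bigr)-G'(t,Y)Z\bigr|_1 .
\]
The first term is $O(\varepsilon)$ in every $\cH^r$. The second tends to zero
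pointwise and is at most $2K|Z|_1$.
\end{proof}

In situation (II) we only consider running costs of the form
\begin{equation}\label{quad}
L(t,u,y)=\ell(t,y)+\tfrac\mu2|u-U_d(t)|_0^2,\qquad\mu>0,\quad U_d\in\cH^4(X_0),
\end{equation}
where $\ell$ satisfies H). From now on $L_u,L_y,h_y$ are evaluated along
$(U,Y)$.

\begin{proposition}\label{cost}
We have
\[
\lim_{\varepsilon\downarrow0}\frac{J(U_\varepsilon)-J(U)}\varepsilon
=\E\int_0^T\bigl[(L_u,\Psi-\kappa AZ)+(L_y,Z)\bigr]dt+\E(h_y,Z(T)).
\]
\end{proposition}

\begin{proof}
In situation (I), replace $Y_\varepsilon$ by $Y+\varepsilon P_nZ$ in the
difference quotient. By \eqref{lip} and Proposition \ref{diff}, the upper limit
of the error as $\varepsilon\to0$ is at most
\[
C\|Z-P_nZ\|_{\cH^2(X_1)}+C\|Z(T)-P_nZ(T)\|_{L^2(\Omega;X_1)} .
\]
Here $C$ is independent of $n$, because $\varepsilon P_nZ\to0$ in every
$\cS^r(X_3)$. By H) and dominated convergence, the modified quotient tends to
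the stated expression with $P_nZ$ in place of $Z$. Now let $n\to\infty$.

In situation (II), this argument applies to $\ell$ and $h$. The quotients
$(U_\varepsilon-U)/\varepsilon$ are bounded in $\cH^2(X_0)$ and tend to
$\Psi-\kappa AZ$ in $\cH^2(X_{-1})$. They therefore converge weakly in
$\cH^2(X_0)$, and it remains to expand the square in \eqref{quad}.
\end{proof}

\section{The backward adjoint equation}\label{s7}

\begin{definition}
Let $j\in\{0,1,2\}$. A solution of order $j$ with data $(\xi,f)$ is a triple
$(p,q,N)$ with the following properties. We have $p\in\cS^2(X_j)$ and
$q\in\cH^2(X_j^m)$, and $N$ is a square integrable $X_j$-valued martingale,
orthogonal to $W$, with $N(0)=0$. For all $\phi\in X_3$ and $t\le T$,
\begin{equation}\label{adj}
\begin{split}
(p(t),A\phi)={}&(\xi,A\phi)+\int_t^T\bigl[(p,A\cA\phi)+(q,G'(s,Y)\phi)
+(f,A\phi)\bigr]ds\\
&-\int_t^T(q,A\phi)\,dW-(N(T)-N(t),A\phi).
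\end{split}
\end{equation}
The \emph{adjoint equation of $(U,Y)$} is \eqref{adj} with $\cA=F'(Y)$,
$\xi=A^{-1}h_y$ and $f=A^{-1}L_y$.
\end{definition}

If the filtration is generated by $\cF_0$ and $W$, then $N=0$ and we recover
the adjoint equation of \cite{CC}.

\begin{theorem}\label{bsde}
In situation (I) or (II), let $j\in\{0,1\}$, or let $j=2$ and assume G3). For
$\xi\in L^3(\Omega;X_j)$ and $f\in\cH^3(X_j)$, equation \eqref{adj} has a
solution of order $j$ such that
\begin{equation}\label{dual}
\E(\xi,AZ(T))+\E\int_0^T(f,AZ)\,dt=\E\int_0^T(\Psi,p)\,dt
\qquad\text{for all }\Psi\in\cH^*(X_1).
\end{equation}
There is at most one solution of order $1$.
\end{theorem}

\begin{proof}
\textit{1st step: estimates.} Let $\dagger$ denote the adjoint for
$(\cdot,\cdot)_1$ on $P_nH$. The finite-dimensional equation
\[
-dp_n=(\cA_n^\dagger p_n+\cC_n^\dagger q_n+P_nf)\,dt-q_n\,dW-dN_n,\qquad
p_n(T)=P_n\xi,
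\]
has bounded coefficients. It has a unique square integrable solution, by the
Kunita--Watanabe decomposition and the usual contraction argument \cite{EH}.
For $p\in P_nH$ and $z=A^{j-1}p$, \eqref{key} gives
\[
(\cA_n^\dagger p,p)_j=(\cA_nz,z)_{2-j}\le\chi_n\lambda|p|_j^2 .
\]
Similarly, the norm of $\cC_n^\dagger$ on $X_j$ equals that of $\cC_n$ on
$X_{2-j}$. This is at most $K$, by G1) if $j\le1$ and by G3) if $j=2$.

Use the bounded adapted weight $w_t=\exp\int_0^t(2\chi_n\lambda+2K^2+2)\,ds$.
It\^o's formula in $X_j$ and Young's inequality give
\begin{align*}
&w_t|p_n(t)|_j^2+\frac12\int_t^Tw|q_n|_j^2\,ds+\int_t^Tw\,d[N_n]\\
&\qquad\le w_T|\xi|_j^2+\int_t^Tw|f|_j^2\,ds
-2\int_t^Tw\,\bigl(p_n(s-),q_n\,dW+dN_n\bigr)_j .
\end{align*}
Take expectations, and then use the Burkholder--Davis--Gundy inequality. As
$1\le w\le Ce^{2\Lambda_T}$, we obtain
\[
\E\Bigl[\sup_t|p_n|_j^2+\int_0^T|q_n|_j^2\,dt+|N_n(T)|_j^2\Bigr]
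\le C\,\E\Bigl[e^{2\Lambda_T}\Bigl(|\xi|_j^2+\int_0^T|f|_j^2\,dt\Bigr)\Bigr].
\]
The right side is finite by \eqref{key} and H\"older's inequality.

\textit{2nd step: limit and duality.} Take weak $L^2$ limits of $p_n$, $q_n$
and $N_n(T)$ along a subsequence. Orthogonality to $W$ is preserved. If $\phi$
is an eigenfunction and $n$ is large, then
$(p_n,A\cA_n\phi)=(p_n,\chi_nA\cA\phi)$. By \eqref{loss},
$\chi_nA\cA\phi\to A\cA\phi$ in every $\cH^r(X_0)$, so we obtain \eqref{adj}
for such $\phi$. Its right side defines a version of $p$ with right continuous
coordinates, and this version inherits the $\cS^2$ bound. Density extends
\eqref{adj} to $X_3$.

The product formula for $(p_n,Z_n)_1$ gives \eqref{dual} for $p_n$ and $Z_n$.
Each term is linear in one of these processes, so Proposition \ref{linear}
allows us to pass to the limit.

\textit{3rd step: uniqueness.} Let $(p,q,N)$ be a solution of order $1$ with
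zero data. The product formula for the finite sum $(p,P_nZ)_1$ gives
\[
0=\E\int_0^T\bigl[(p,P_n\Psi)+(p,P_n\cA Z-\cA P_nZ)_1
+(q,P_n\cC Z-\cC P_nZ)_1\bigr]dt .
\]
Since $Z\in\cS^*(X_2)$, both commutators tend to zero in $\cH^2(X_1)$, by
\eqref{loss}. Hence $\E\int_0^T(p,\Psi)\,dt=0$ for all $\Psi$. It follows that
$p=0$, and then $q=0$ and $N=0$.
\end{proof}

\section{Existence and optimality conditions}\label{s8}

An \emph{extension} of the basis is a filtered space
$(\Omega\times E,\bar\cF_T,(\bar\cF_t),\bar P)$ with first marginal $P$, such
that $\cF_t\subset\bar\cF_t$ and every $(\cF_t)$-martingale is an
$(\bar\cF_t)$-martingale. In particular $W$ remains a Wiener process. All the
preceding results hold on extensions, with the same constants.

\begin{theorem}\label{main}
Let $\cO$, $\alpha>0$, $\nu\ge0$, $T$ and $M$ be arbitrary. Assume G1), G2)
and H).

\textup{(i)} If $L,h\ge0$ and $L$ is convex in $u$, then some extension carries
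an admissible control whose cost is minimal over all extensions. This cost
equals $\inf_{\cU_M}J$ on the original basis.

\textup{(ii)} On any basis, let $U$ minimize $J$ over a convex set
$\cU\subset\cU_M$. Then the adjoint equation of $(U,Y)$ has a unique solution
$(p,q,N)$ of order $1$. It satisfies the duality relation \eqref{dual}, and
\begin{equation}\label{opt}
\E\int_0^T\bigl(L_u(t,U,Y)+p,\ \Psi-U\bigr)\,dt\ge0
\qquad\text{for all }\Psi\in\cU .
\end{equation}
If also G3) holds, $L_y\in\cH^3(X_0)$ and $h_y\in L^3(\Omega;X_0)$, then the
solution has order $2$.
\end{theorem}

\begin{proof}
Part (i) follows the compactification and randomization method of \cite{ENJ}.

\textit{1st step: compactness.} Let $J^*$ be the infimum over all extensions,
and let $(U_n,Y_n)$ be a minimizing sequence. Let $\mathbb B$ be the ball of
radius $\sqrt M$ in $L^2(0,T;X_1)$, with its weak topology. The space
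$E=\mathbb B\times C([0,T];X_2)$ is Polish. Denote by $Q_n$ the law of
$(\omega,U_n,Y_n)$ on $\Omega\times E$.

The states are bounded in every $\cS^r(X_3)$, and \eqref{Bb} gives
$\E|Y_n(t)-Y_n(s)|_2^4\le C|t-s|^2$. So the marginals on $E$ are tight. We use
the compactness theorem for stable convergence \cite{JM,Ba}. It provides a
subsequence and a probability $Q$ such that $\int\Phi\,dQ_n\to\int\Phi\,dQ$ for
every bounded measurable $\Phi$ that is continuous on $E$. It also gives
$\int\Phi\,dQ\le\liminf\int\Phi\,dQ_n$ for every measurable $\Phi\ge0$ that is
lower semicontinuous on $E$. In particular, the coordinate processes $(U,Y)$
satisfy $\E^Q\sup_t|Y|_3^r<\infty$ for all $r$.

\textit{2nd step: identification.} Let $(\bar\cF_t)$ be the usual augmentation
of the filtration generated by $(\cF_t)$, $\int_0^\cdot U\,ds$ and $Y$. We
identify the equation as in \cite{On}. For an eigenfunction $\phi$, put
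\[
\cM_t=(Y(t)-Y_0,\phi)_1-\int_0^t\bigl[(F(Y),\phi)_1+(U,\phi)\bigr]ds,\qquad
g_t=(G(t,Y),\phi)\in\R^m .
\]
The following processes are martingales under each $Q_n$: every
$(\cF_t)$-martingale, and
\[
\cM,\qquad\cM^2-\int_0^\cdot|g|^2\,ds,\qquad\cM W-\int_0^\cdot g\,ds .
\]
At each time they are continuous on $E$ and uniformly integrable. Test their
increments after time $s$ against products of a bounded $\cF_s$-measurable
variable and a bounded continuous function of $(U,Y)|_{[0,s]}$. This shows that
they are martingales under $Q$. Also $\cM_0=0$ almost surely. Hence $Q$ defines
an extension, and $\E^Q|\cM_t-\int_0^tg\,dW|^2=0$. Thus $Y$ is the state of $U$.

For $\eta>0$, let $\Phi$ be the pathwise cost plus $\eta\sup_t|y|_3$, with
$\Phi=\infty$ if this supremum is infinite. Then $\Phi$ is lower semicontinuous
on $E$. Indeed, along a convergent sequence with $\Phi$ bounded, \eqref{lip}
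lets us replace the states by their limit, and the cost is convex and
continuous in $u$. Therefore $J(U)\le J^*+C\eta$ for every $\eta$, and
$J(U)=J^*$.

\textit{3rd step: equality of the infima.} Approximate $U$ by its averages over
the intervals of a uniform grid, delayed by one interval. Then approximate the
values by finitely valued variables of no greater norm. Both operations
preserve admissibility. By the continuity of $J$, it suffices to consider
\[
\bar U=\sum_{i=1}^na_i\mathbf 1_{(t_i,t_{i+1}]},
\]
with $a_i$ finitely valued and $\bar\cF_{t_i}$-measurable, and to find a
control on the original basis that costs no more.

Each value $v=(v_1,\dots,v_n)$ that $a$ takes with positive probability defines
a deterministic admissible control. Let $\Phi_v$ be its pathwise cost, which is
$\cF_T$-measurable. By uniqueness on successive intervals, its state agrees
with that of $\bar U$ on $\{a=v\}$. Thus
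\begin{equation}\label{mix}
J(\bar U)=\sum_v\E[\pi_n(v)\Phi_v],\qquad
\pi_i(v)=\bar P(a_1=v_1,\dots,a_i=v_i\mid\cF_T).
\end{equation}
The definition of an extension implies that $\pi_i(v)$ is
$\cF_{t_i}$-measurable. Divide $[0,1)$, in lexicographic order, into nested
intervals of lengths $\pi_i(v)$. For $x\in[0,1)$, let $U^x$ equal $v_i$ on
$(t_i,t_{i+1}]$ when $x$ lies in the interval labelled $(v_1,\dots,v_i)$. Then
$U^x\in\cU_M$ on the original basis. By \eqref{mix},
$\int_0^1J(U^x)\,dx=J(\bar U)$, so $J(U^x)\le J(\bar U)$ for some $x$.

\textit{4th step: proof of (ii).} We are in situation (I). By H), Theorem
\ref{bsde} applies with $j=1$, and with $j=2$ under the additional hypotheses.
For $\Psi\in\cU$, the control $U+\varepsilon(\Psi-U)$ belongs to $\cU$. So the
derivative in Proposition \ref{cost}, in the direction $\Psi-U$, is
nonnegative. By \eqref{dual} it equals the left side of \eqref{opt}.
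\end{proof}

\begin{remark}
The admissible set of \cite{CC} is a convex subset of $\cU_M$, and every
bounded $G$ satisfies G2). Order $2$ is the $H^2$ regularity stated there. The
corresponding estimate in \cite{CC} uses $G'(t,Y)^{T}q\in L^2$ and a terminal
value in $H^2$. This is why we list G3) and the condition on $h_y$. They are
not needed for \eqref{opt}.
\end{remark}

Without constraints on the control, G2) can be dropped.

\begin{theorem}\label{free}
Assume G1) and H), with $L$ of the form \eqref{quad}. If $U$ minimizes $J$ over
$\cH^*(X_1)$, then the adjoint equation of $(U,Y)$ has a solution $(p,q,N)$ of
order $0$ such that
\[
U=U_d-\mu^{-1}p\qquad\text{a.e. in }\Omega\times(0,T).
\]
\end{theorem}

\begin{proof}
We work in situation (II). Here $L_u=\mu(U-U_d)\in\cH^4(X_0)$. Let $(p,q,N)$ be
given by Theorem \ref{bsde} with $j=0$ and
\[
\xi=A^{-1}h_y,\qquad f=A^{-1}L_y-\kappa L_u\in\cH^3(X_0).
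\]
The controls $U_\varepsilon$ are admissible. Proposition \ref{cost} and
\eqref{dual} therefore give
\[
\E\int_0^T(L_u+p,\Psi)\,dt\ge0\qquad\text{for all }\Psi\in\cH^*(X_1).
\]
Hence $p=-L_u$. The terms of \eqref{adj} that contain $\kappa$ add up to
$-\kappa(p+L_u,A\phi)=0$. What remains is the adjoint equation of $(U,Y)$.
\end{proof}

\section{Two counterexamples}\label{s9}

In this section $m=1$, and the basis is the Wiener space with its augmented
natural filtration.

\subsection{The growth condition is sharp}

\begin{lemma}\label{saddle}
For every $\alpha>0$, there are a smooth simply connected domain and a smooth
field $e=\nabla^\perp\psi\in X_3$, with $\psi|_\Gamma=0$, such that
$\curl Ae=1$ and $\psi$ has an interior nondegenerate saddle point.
\end{lemma}

\begin{proof}
With $z=x_1+ix_2$, put
$\psi_0=-\frac12x_2^2+\frac1{50}\operatorname{Re}(z^2-z^4)$. Then
$-\Delta\psi_0=1$, and the origin is a nondegenerate saddle with value $0$.
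Also $\psi_0<0$ on the boundary of $[-2,2]^2$. Choose a negative regular value
$-c$ close to $0$, and let $\cO_1$ be the component of $\{\psi_0>-c\}$
containing the origin. It is smooth and bounded, and it is simply connected by
the minimum principle.

On $\cO_1$ we have $e_0=\nabla^\perp\psi_0\in V$. By the spectral theorem,
$e_\epsilon=(I-\epsilon\mathbb P\Delta)^{-1}e_0\to e_0$ in $V$ as
$\epsilon\to0$. So $w=\curl(e_\epsilon-e_0)\to0$ in $L^2$, and
$w=\epsilon\Delta w$. Caccioppoli's inequality holds for this equation
uniformly in $\epsilon$. Applying it to the derivatives of $w$, we get $w\to0$,
and hence $e_\epsilon\to e_0$, in $C^\infty_{\rm loc}$. The saddle therefore
persists for small $\epsilon$. Finally, dilate the domain by
$\sqrt{\alpha/\epsilon}$ and normalize the field.
\end{proof}

The next lemma is a version of the classical moment explosion for the Feller
diffusion.

\begin{lemma}\label{feller}
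Let $b,\beta>0$. Let $g$ be smooth, with $g=0$ on $(-\infty,0]$ and
$g(x)=b\sqrt x$ for $x\ge1$. If $dx=g(x)\,dW$ and $x_0>1$, then
\[
\E\exp\Bigl(\beta\int_0^sx\,dt\Bigr)=\infty\qquad
\text{for }s\ge s_*=\frac\pi{b\sqrt{2\beta}} .
\]
\end{lemma}

\begin{proof}
The process $x$ is a nonnegative martingale. The solution of
$\gamma'=\beta+b^2\gamma^2/2$, $\gamma(0)=0$, increases to infinity at $s_*$.
Fix $s<s_*$ and $R>x_0$. Let $\varrho$ be the minimum of $s$ and the exit time
from $(1,R)$. Let $\mathcal E$ be the stochastic exponential of
$\int\gamma(s-t)\,dx_t$ at time $\varrho$. Integration by parts gives
\[
\log\mathcal E=\gamma(s-\varrho)(x_\varrho-1)-\gamma(s)(x_0-1)
+\int_0^\varrho\bigl(\beta x_t-\gamma'(s-t)\bigr)dt .
\]
The first term vanishes on $\{x_\varrho<R\}$. With $\widetilde P=\mathcal E P$,
we deduce
\[
\E\exp\Bigl(\beta\int_0^sx\,dt\Bigr)\ge
e^{\gamma(s)(x_0-1)}\,\widetilde P(x_\varrho<R).
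\]
Under $\widetilde P$, the drift of $x$ is at most $b^2\gamma(s)x$. Hence
$\widetilde P(x_\varrho=R)\le C/R$, with $C$ independent of $R$. Let
$R\to\infty$, and then $s\uparrow s_*$.
\end{proof}

\begin{theorem}\label{sharp}
Let $\nu=0$ and $\alpha,T,M>0$, and take the domain of Lemma \ref{saddle}.
There are a smooth $G$ satisfying G1), G3) and $|G(y)|_1^2\le C|y|_1$, a smooth
$Y_0$, nonnegative deterministic convex quadratic functions $L,h$, and a closed
convex set $\cU\subset\cU_M$, with the following property. The cost has a
unique minimizer in $\cU$, and its adjoint equation has no solution, even of
order $0$.
\end{theorem}

\begin{proof}
\textit{1st step: the flow near the saddle.} Let $\eta_\theta$,
$\theta\in\R$, be the flow of $e$. It preserves area and $\psi$. By the Morse
lemma, there are coordinates $(a_1,a_2)$ near the saddle in which
$\psi=\mathrm{const}+a_1a_2$. After exchanging them if necessary,
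\[
e=\rho\,(a_1\partial_{a_1}-a_2\partial_{a_2})
\]
with $\rho$ smooth and positive. On a small square $Q=\{|a_1|,|a_2|\le r\}$ we
have $\rho_1\le\rho\le\rho_2$, with $\beta=\frac54\rho_1-\rho_2>0$. Choose
$0\le f_0\in C_c^\infty(\cO)$ with $f_0=0$ on $Q\cap\{a_1=0\}$ and $f_0\ge1$ on
$Q\cap\{a_1\ge r/2\}$.

We claim that, for every probability measure $\varpi$ on $[0,\infty)$,
\begin{equation}\label{claim}
\bar v=\int f_0\circ\eta_\theta\,\varpi(d\theta)\in H^1(\cO)
\quad\Longrightarrow\quad\int e^{\beta\theta}\,\varpi(d\theta)<\infty .
\end{equation}
The function $\bar v$ is continuous, and it vanishes on the forward invariant
segment $Q\cap\{a_1=0\}$. If it belongs to $H^1$, then
$\bar v(a)\le|a_1|^{1/2}\|\partial_{a_1}\bar v(\cdot,a_2)\|_{L^2}$ for almost
every $a_2$. Hence
\[
I=\int_{Q\cap\{a_1>0\}}\bar v\,a_1^{-5/4}<\infty,
\]
the integral being taken with respect to area. The rectangle
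$\{r/2\le a_1\le r,\ |a_2|\le re^{-\rho_2\theta}\}$ has area at least
$ce^{-\rho_2\theta}$. Its image under $\eta_{-\theta}$ lies in
$Q\cap\{0<a_1\le re^{-\rho_1\theta}\}$, and $f_0\circ\eta_\theta\ge1$ on that
image. Thus $I\ge c\int e^{\beta\theta}\varpi(d\theta)$, which proves
\eqref{claim}.

\textit{2nd step: the control problem.} Take $g$ as in Lemma \ref{feller}, with
$b$ so large that $s_*<T$. Let $\xi=\nabla^\perp(f_0-c_1\psi)$, where $c_1$ is
chosen so that $(\xi,e)_1=0$. Set
\begin{gather*}
G(y)=g\bigl((y,Ae)/|e|_1^2\bigr)Ae,\qquad Y_0=2e,\qquad
L=|u|_0^2,\qquad h(y)=\tfrac12\bigl(1+(\xi,y)_1\bigr)^2,\\
\cU=\{U\in\cU_M:\ U(t)\in\R\,Ae\ \text{a.e.}\}.
\end{gather*}
Then $G$ has the stated properties. For a scalar function $\zeta$ we have
$\zeta\times\nabla^\perp v=\zeta\nabla v$. Since $\curl Ae=1$, it follows that
$B(e,\cdot)=0$. So every state is a multiple of $e$, and
$J(U)=\frac12+\E\int_0^T|U|_0^2\,dt$ on $\cU$. The unique minimizer is $U=0$.
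Its state is $Y=xe$, where $dx=g(x)\,dW$ and $x_0=2$. The data of its adjoint
equation are $(\xi,0)$.

\textit{3rd step: the adjoint equation.} Suppose that $(p,q,N)$ is a solution
of order $0$. For $\phi=e$, \eqref{adj} is a scalar backward equation with zero
terminal value and driver $g'(x)(q,Ae)$. As $g'$ is bounded, its square
integrable solution is zero. Thus $(q,Ae)=0$, and the term containing $G'$
vanishes for every $\phi$.

Write $p=\nabla^\perp v$ with $v\in H_0^1$, and put $\zeta=\curl A\phi$. As
$\phi$ ranges over $X_3$, $\zeta$ ranges over $L^2$. We have
\[
(p,A\phi)=(v,\zeta),\qquad
(p,AF'(Y)\phi)=-x(\nabla^\perp v,\zeta\nabla\psi)=x(e\cdot\nabla v,\zeta).
\]
Hence $dv=-x\,e\cdot\nabla v\,dt+d\cM$ in $L^2$, where $\cM$ is a square
integrable martingale. Put $\Theta_t=\int_0^tx\,ds$. For smooth $\zeta$, the
product formula shows that $(v(t),\zeta\circ\eta_{-\Theta_t})$ is a martingale.
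Since $v(T)=f_0-c_1\psi$, we obtain
\[
v(t)+c_1\psi=\E\bigl[f_0\circ\eta_{\Theta_T-\Theta_t}\mid\cF_t\bigr].
\]
The left side belongs to $H^1$. By \eqref{claim},
$\E[e^{\beta(\Theta_T-\Theta_t)}\mid\cF_t]<\infty$ almost surely. For
$t<T-s_*$, however, Lemma \ref{feller} and the Markov property show that this
quantity is infinite on $\{x_t>1\}$. That event has positive probability,
because $\E x_t=2$.
\end{proof}

\subsection{The extension cannot be avoided}

The obstruction is of Tsirelson type \cite{Ts}. Wang and Zhang \cite{WZ} used
it in a control problem with a path dependent cost. Here the cost is a convex
quadratic function of the present state and control, and the obstruction is
produced by the nonlinearity of the fluid.

\begin{theorem}\label{noex}
Let $\cO$, $\alpha>0$, $\nu\ge0$ and $T,M>0$ be arbitrary, and let $Y_0=0$,
$h=0$. There are a smooth Lipschitz $G$, with $\sup|G|_1$ as small as we wish,
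and a deterministic convex quadratic $L\ge0$, continuous on $H\times H$, such
that $\inf_{\cU_M}J=0$ and $J(U)>0$ for all $U\in\cU_M$.
\end{theorem}

\begin{proof}
\textit{1st step: the data.} Let $\psi$ be smooth, compactly supported in a
small ball about the origin, even in $x_1$, and equal to $x_1^2+x_2^3$ near the
origin. Put $e=\nabla^\perp\psi$. The function
$\chi=e\cdot\nabla\curl\sigma(e)$ is odd in $x_1$ and equals $12x_1$ near the
origin. For $\phi=\nabla^\perp\chi/\|\chi\|_{L^2}^2$ we therefore have
\begin{equation}\label{par}
(B(e,e),\phi)=1,\qquad(e,\phi)=(Ae,\phi)=0 .
\end{equation}
Let $(e_j,\phi_j)$, $1\le j\le5$, be translates of $(e,\phi)$ supported in
disjoint balls of $\cO$. Set
\[
E_1=e_1+e_4,\qquad E_2=e_2+e_5,\qquad E_3=e_3+e_4+e_5 .
\]
Define the following linear functionals of $(u,y)$:
\begin{gather*}
y_j=\frac{(y,e_j)}{|e|_0^2},\qquad
d_j=\frac{(u,e_j)+\nu(y,\Delta e_j)}{|e|_1^2},\qquad s_j=(u,\phi_j),\\
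m_1=\tfrac12(s_4-s_1-s_3),\qquad m_2=\tfrac12(s_5-s_2-s_3).
\end{gather*}
For small $\delta>0$, let $g$ be smooth and supported in $[-\delta,\delta]$,
with $0\le g\le\delta$ and $g=\delta$ on $[-\delta/2,\delta/2]$. Put
$G(y)=g(y_3)AE_3$ and
\begin{align*}
L={}&\Bigl|y-\sum_{j=1}^3y_jE_j\Bigr|_0^2+d_3^2+(s_1+s_2-\delta^2t^4)^2\\
&+(t^2d_1-2ty_1+m_2)^2+(t^2d_2-2ty_2-m_1)^2 .
\end{align*}

Suppose that a state stays in the span of $E_1,E_2,E_3$. Testing \eqref{state}
with $\phi_j$ and using \eqref{par}, we find $s_j=y_j^2$. Hence $m_1=y_1y_3$
and $m_2=y_2y_3$. Testing with $e_1,e_2,e_3$ gives
\[
dy_1=d_1\,dt,\qquad dy_2=d_2\,dt,\qquad dy_3=d_3\,dt+g(y_3)\,dW .
\]
Write $c=y_1+iy_2$ and $z=y_3$. The cost vanishes exactly when the state stays
in this span and
\begin{equation}\label{tsi}
dz=g(z)\,dW,\qquad|c|=\delta t^2,\qquad t^2c'=(2t+iz)c .
\end{equation}

\textit{2nd step: the infimum is zero.} Let $z$ solve the first equation with
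$z(0)=0$. Then $|z|\le\delta$. For $s>0$, define
\[
c(t)=\delta t^2\exp\Bigl(i\int_s^{s\vee t}z(r)\,r^{-2}\,dr\Bigr).
\]
The process $Y=y_1E_1+y_2E_2+zE_3$ is the state of the control
$U=y_1'AE_1+y_2'AE_2-AF(Y)$. Since $|c'|\le2\delta T+\delta^2$, we have
$|U|_1\le C\delta$ uniformly in $s$. Thus $U\in\cU_M$ if $\delta$ is small. Its
cost is $\E\int_0^s|zc|^2dt\le\delta^4s^5$.

\textit{3rd step: it is not attained.} Suppose that \eqref{tsi} has an adapted
solution. For $0<s<T/2$,
\begin{equation}\label{rot}
c(T)=c(s)\,(T/s)^2\exp\Bigl(i\int_s^Tz(t)\,t^{-2}\,dt\Bigr).
\end{equation}
Choose $k\in C_c^\infty(1,2)$ with $\delta\int k(t)t^{-2}dt=\pi$, and put
$k_s(t)=s\,k(t/s)$. The Cameron--Martin norm of $k_s$ is $O(\sqrt s)$. It
follows that
\[
c(T)(W+k_s)\to c(T)(W)\qquad\text{in probability as }s\to0 .
\]
Indeed, this is clear for continuous functionals. It extends to measurable ones
because the Cameron--Martin densities are bounded in $L^2$.

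The shift does not change the $\cF_s$-measurable variable $c(s)$. Suppose that
$\|k_s\|_\infty\le\frac14$ and $\sup_{t\le2s}|W_t|\le\frac14$. Up to time $2s$,
the process $z$ and its shift then equal $\delta W$ and $\delta(W+k_s)$. They
agree at time $2s$, and hence afterwards. So the integral in \eqref{rot}
increases by exactly $\pi$. Consequently $c(T)(W+k_s)=-c(T)(W)$ with
probability tending to one. This forces $c(T)=0$, contrary to \eqref{tsi}.
\end{proof}

\begin{remark}
a) The data of Theorem \ref{noex} satisfy the hypotheses of
\cite[Theorem 8.1]{CC} when $\nu>0$. The cost is convex and continuous in
$(U,Y)$, the noise is small, and the minimizing controls are bounded. The
existence assertion of that theorem therefore fails for the Brownian
filtration. The reason is that weak convergence in $L^2(\Omega)$ does not
identify the limit of the nonlinear term.

b) Theorem \ref{sharp} uses $\nu=0$ and a proper subset of $\cU_M$. We do not
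know whether G2) can be weakened when $\nu>0$, or when $\cU=\cU_M$.

c) Theorem \ref{free} is a necessary condition. We do not claim that the
unconstrained problem always has a minimizer.
\end{remark}

\end{document}
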